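\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Minimax limits of adaptive sensing\\ for arbitrary structured sparsity models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
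We determine how much the structure of a sparse signal helps when the signal is estimated by adaptive sensing. Suppose the support of $x\in\R^n$ lies inside a member of an arbitrary class of sets of size at most $s$, and the precision budget is $m$. The possible supports induce a subgraph of the hypercube. If $\lambda$ is its largest eigenvalue, then the minimax mean squared error is $\lambda^2/m$, up to a factor of order $\log^2(2s)$. For the $\ell_p$ loss with $p>2$, and $s\le\sqrt n$, an operator norm of the same graph gives the minimax risk up to a constant depending only on $p$. For exact support recovery, a convex program on the graph gives the critical signal magnitude, including the leading constant. The lower bounds allow arbitrary adaptive linear measurements, while the procedures measure one entry at a time. Previous results of this kind concerned particular classes of supports.
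\end{abstract}

\section{Introduction}

This paper concerns the estimation of a structured sparse signal from noisy measurements that are designed sequentially, under a bound on their total precision. We work in the model of Haupt, Castro and Nowak \cite{HCN}. Its limits are well understood for unstructured signals with $s$ non-zero entries out of $n$. With budget $m$ the mean squared error is at least of order $sn/m$ (Arias-Castro, Cand\`es and Davenport \cite{ACD}), and support recovery becomes possible at magnitude about $\sqrt{2(n/m)\log s}$ (Castro \cite{Castro}, Malloy and Nowak \cite{MN1}). Castro \cite{Castro} also proved that, for symmetric classes of supports, structure is of almost no use for \emph{detection}. He closed by asking whether it helps for \emph{estimation}.

That question has since been studied one class at a time. There are support recovery results for intervals, stars and submatrices (Castro and T\'anczos \cite{CT1,CT2}), blocks (Balakrishnan \emph{et al.} \cite{BKRS}), trees (Soni and Haupt \cite{SH}) and sets with a small cut (Krishnamurthy, Sharpnack and Singh \cite{KSS}). They mostly assume that all entries of the pattern are large. General classes were considered by Krishnamurthy \cite{Kr} for non-adaptive designs. The general theory of sequential design (Chernoff \cite{Ch}, Naghshvar and Javidi \cite{NJ}, Gan, Jia and Li \cite{GJL}) deals with finitely many hypotheses. It is sharp when the class is fixed and the error probability vanishes, but otherwise leaves gaps that can grow with the logarithm of the size of the class.

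We answer the question for every structured sparsity model in the sense of Baraniuk \emph{et al.} \cite{BCDH}, that is, for every union of coordinate subspaces. The answer is governed by a leave-one-out problem: given all the elements of the support but one, how well can a budget be aimed at the missing one? For squared error, the value of this problem is of the order of a squared eigenvalue. The conclusion is the reverse of the one for detection. For symmetric classes no structure brings the \emph{non-adaptive} risk below order $sn/m$. With adaptive sensing the risk can be as small as $(n+s^2)/m$, up to logarithms, and the eigenvalue tells how much of this gain a given class allows.

The graph involved is the one-inclusion graph of Haussler, Littlestone and Warmuth \cite{HLW}, and the use of leave-one-out guarantees for prediction is also theirs. Its eigenvalues have been studied in coding theory and combinatorics (Friedman and Tillich \cite{FT}, Bollob\'as, Lee and Letzter \cite{BLL}). To our knowledge it has not been connected with adaptive sensing before.

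\section{Problem setting}

Let $\C$ be any class of subsets of $[n]=\{1,\ldots,n\}$, and let $s$ be the largest size of a member. We assume that every $i\in[n]$ lies in some member, since other entries can be discarded. Define
\[
\K=\{T: T\subseteq S\text{ for some }S\in\C\},\qquad
\X=\{x\in\R^n:\supp(x)\in\K\}.
\]
The unknown signal $x\in\X$ is observed through
\begin{equation}\label{eq:entry}
Y_k=x_{A_k}+\Gamma_k^{-1}W_k,\quad k=1,2,\ldots,\qquad \sum_k\Gamma_k^2\le m .
\end{equation}
The $W_k$ are independent standard normal variables. The entry $A_k$ and the precision $\Gamma_k^2$ may depend on earlier observations and on extraneous randomness.

Our lower bounds hold in the more permissive model of adaptive compressed sensing,
\begin{equation}\label{eq:cs}
Y_k=\langle \mathbf a_k,x\rangle+W_k,\quad k=1,2,\ldots,\qquad
\sup_{x\in\X}\E_x\sum_k\|\mathbf a_k\|_2^2\le m ,
\end{equation}
where the vectors $\mathbf a_k$ are chosen adaptively. This contains \eqref{eq:entry} as the case of scaled basis vectors. We call $\sum_k\mathbf a_{k,i}^2$ the \emph{energy} spent on entry $i$. If $x$ and $x'$ differ only in that entry, the chain rule gives, as in \cite{Castro},
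\begin{equation}\label{eq:kl}
\KL(\P_x\|\P_{x'})=\frac{(x_i-x_i')^2}{2}\,\E_x\sum_k\mathbf a_{k,i}^2 .
\end{equation}

We write $T\cup i$ and $T\sm i$ for $T\cup\{i\}$ and $T\sm\{i\}$. Logarithms are natural unless a base is shown.

\begin{defn}[Graph and allocation rules]
For $T\in\K$ let $E(T)=\{i\notin T:T\cup i\in\K\}$. The \emph{graph of $\K$} has vertex set $\K$, and an edge with lower end $T$ and upper end $T\cup i$ for each $i\in E(T)$. An \emph{allocation rule} $b$ assigns a number $b_i(T)\ge0$ to each such edge. Its size is $|b|=\max_{T\in\K}\sum_{i\in E(T)}b_i(T)$.
\end{defn}

One should think of $b_i(T)$ as the effort to be spent on entry $i$ once the entries in $T$ have been found. We will use the following identity repeatedly. It is a form of the leave-one-out argument of \cite{HLW} and of the sampling lemma of G\"artner and Welzl \cite{GW}.

\begin{lemma}\label{lem:loo}
Let $S\in\K$, and let $T\subseteq S$ contain each $i\in S$ independently with probability $\kappa_i$. For any non-negative functions $g_i$,
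\[
\sum_{i\in S}\kappa_i\,\E g_i(T\sm i)=\E\sum_{i\in T}g_i(T\sm i)\le\max_{U\in\K}\sum_{i\in U}g_i(U\sm i).
\]
\end{lemma}

\begin{proof}
The event $\{i\in T\}$ is independent of $T\sm i$, and $T\in\K$.
\end{proof}

\section{Signal estimation}

Fix $p\ge2$, and put $r=p/2$ and $q=r+1$. The minimax risk is
\[
R_p=\inf\sup_{x\in\X}\E_x\|\hat x-x\|_p^p ,
\]
where the infimum is over all sensing strategies and estimators in model \eqref{eq:entry}. Let $R_p^{\rm cs}\le R_p$ be the same quantity in model \eqref{eq:cs}. The letter $C$ denotes constants that depend only on $p$, and $\asymp$ denotes equality up to such constants.

Define an operator on functions $f:\K\to\R$, and a number, by
\[
(Df)(T)=\sum_{i\in E(T)}f(T\cup i),\qquad
\Psi_p=\max_{f\ne0}\frac{\|Df\|_q^q}{\|f\|_q^q}.
\]
The adjacency matrix of the graph of $\K$ is $D+D^\top$. Since $D$ has non-negative entries, the largest eigenvalue $\lambda$ of this matrix satisfies
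\begin{equation}\label{eq:lambda}
\Psi_2\le\lambda^2\le4\Psi_2 .
\end{equation}
The next lemma, proved in the Appendix, identifies $\Psi_p$ as the value of a leave-one-out problem.

\begin{lemma}\label{lem:dual}
Let $V(b)=\max_{S\in\K}\sum_{i\in S}b_i(S\sm i)^{-r}$. Then $\Psi_p=\min_{|b|\le1}V(b)$. In particular $n^r\le\Psi_p\le sn^r$.
\end{lemma}

\subsection{Main results -- Estimation}

\begin{theorem}\label{thm:main}
Let $H=\sum_{j=0}^{\lceil\log_2s\rceil}2^{-j(p-2)/(p+2)}$. For every class $\C$, every $m>0$ and every $p\ge2$,
\[
2^{-2p-6}\,\frac{\Psi_p}{m^{r}}\ \le\ R_p^{\rm cs}\ \le\ R_p\ \le\
C\,\frac{H^{q}\,\Psi_p+s^{q}\log^{r}(2s)}{m^{r}} .
\]
\end{theorem}

Apart from its logarithm, the last term is the risk of an oracle that knows the support. The following two cases are of most interest.

\begin{coro}\label{cor:main}
\emph{(i)} There are universal constants $c,C>0$ such that, for every class,
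\[
c\,\frac{\lambda^2}{m}\le R_2^{\rm cs}\le R_2\le C\,\frac{\lambda^2}{m}\log^2(2s).
\]
\emph{(ii)} Let $p>2$. For every class with $s\le\sqrt n$, and more generally whenever $s^q\log^r(2s)\le C\Psi_p$,
\[
R_p^{\rm cs}\asymp R_p\asymp\frac{\Psi_p}{m^{p/2}} .
\]
\end{coro}

For (i), use \eqref{eq:lambda}, the value $H=\lceil\log_2s\rceil+1$, and the bound $\Psi_2\ge s^2/4$ from Proposition~\ref{prop:eval} below. For (ii), note that $H$ is bounded when $p>2$. Moreover $q/2<r$, so that $s\le\sqrt n$ implies $s^q\log^r(2s)\le Cn^r\le C\Psi_p$.

We prove the lower bound here and the upper bound in Section~\ref{sec:tight}. The starting point is a standard step of Assouad type, as used for adaptive sensing in \cite{ACD}.

\begin{lemma}\label{lem:sign}
Let $U\in\K$, and let $x$ be supported on $U$, with entries $\pm\mu_j$ and independent uniform signs. Fix $i\in U$ and a procedure in model \eqref{eq:cs}. Let $\mathcal E$ be the expected energy spent on entry $i$ when $x_i$ is replaced by $0$, averaged over the other signs. If $\mu_i^2\mathcal E\le1/4$, then $\E|\hat x_i-x_i|^p\ge\mu_i^p/4$.
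\end{lemma}

\begin{proof}
Fix the other signs, and compare each of $x_i=\pm\mu_i$ with $x_i=0$, using \eqref{eq:kl} and Pinsker's inequality. By Jensen's inequality, the total variation distance between the cases $x_i=\mu_i$ and $x_i=-\mu_i$ is on average at most $\mu_i\sqrt{\mathcal E}\le1/2$. Hence $\hat x_ix_i\le0$ with probability at least $1/4$.
\end{proof}

It is tempting to give each $i\in S$ the largest magnitude at which it would be overlooked. But those magnitudes depend on $S$, so the magnitudes of the other entries could reveal where $i$ is. We avoid this by letting the magnitudes depend only on a random half of the support. We then show that a procedure with very small risk would improve on the optimal allocation rule.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Consider a procedure in model \eqref{eq:cs} with maximal risk $R$. Let $b$ be a rule with $|b|\le1$ and $V(b)=\Psi_p$; all its values are positive. Define $M$ by $M^r=2^{r+2}$.

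For $Z\subseteq T\in\K$, let $x^{Z,T}$ be the random signal supported on $T\sm Z$, with independent uniform signs and magnitudes
\[
\mu_j(Z)=\bigl(4Mm\,b_j(Z)\bigr)^{-1/2},\qquad j\in T\sm Z .
\]
Let $m\,e_i(Z,T)$ be the expected energy that the procedure spends on entry $i$ under this signal. Thus $\sum_ie_i(Z,T)\le1$. Define a new rule by
\[
b_i'(T)=2^{-|T|}\sum_{Z\subseteq T}\frac{b_i(Z)+e_i(Z,T)}{2},\qquad i\in E(T).
\]
This is well defined because $E(T)\subseteq E(Z)$, and $|b'|\le1$.

Fix $S\in\K$, and let $Z$ be a uniformly random subset of $S$. Given $i\notin Z$, which has probability $1/2$, the set $Z$ is a uniformly random subset of $S\sm i$. Jensen's inequality therefore gives
\begin{equation}\label{eq:jensen}
\sum_{i\in S}b_i'(S\sm i)^{-r}\le2^{r+1}\,\E\sum_{i\in S\sm Z}\bigl(b_i(Z)+e_i(Z,S\sm i)\bigr)^{-r}.
\end{equation}
Fix $Z$ and $i\in S\sm Z$. If $e_i(Z,S\sm i)>Mb_i(Z)$, the summand on the right is at most $M^{-r}b_i(Z)^{-r}$. Otherwise $\mu_i(Z)^2\,m\,e_i(Z,S\sm i)\le1/4$. Replacing entry $i$ of $x^{Z,S}$ by zero yields exactly $x^{Z,S\sm i}$, so Lemma~\ref{lem:sign} applies, and the summand is at most
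\[
b_i(Z)^{-r}=(4Mm)^r\mu_i(Z)^p\le4(4Mm)^r\,\E\bigl|\hat x_i-x_i^{Z,S}\bigr|^p .
\]
For fixed $Z$ these expectations all refer to the same random signal $x^{Z,S}\in\X$, so their sum is at most $R$. Also, Lemma~\ref{lem:loo} with $\kappa_i=1/2$ gives
\[
\E\sum_{i\in S\sm Z}b_i(Z)^{-r}=\sum_{i\in S}\tfrac12\,\E\, b_i(Z\sm i)^{-r}\le\Psi_p .
\]
Insert both bounds in \eqref{eq:jensen} and maximize over $S$. By Lemma~\ref{lem:dual},
\[
\Psi_p\le V(b')\le2^{r+1}\bigl(M^{-r}\Psi_p+4(4Mm)^rR\bigr)=\tfrac12\Psi_p+2^{4r+5}m^rR .
\]
Rearranging concludes the proof.
\end{proof}

\begin{remark}\label{rmk:nonadaptive}
Suppose $\C$ is symmetric in the sense of \cite{Castro}, so that a uniformly chosen member contains each entry with probability $s/n$. A non-adaptive design spends expected energies $\mathcal E_i$ that do not depend on $x$. Apply Lemma~\ref{lem:sign} with $\mu_i=(4\mathcal E_i)^{-1/2}$ and average over $\C$. The risk is at least
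\[
\frac{s}{4n}\sum_{i=1}^n(4\mathcal E_i)^{-r}\ge\frac s4\Bigl(\frac{n}{4m}\Bigr)^r .
\]
Thus, for such classes, any gain over the rate $sn^r/m^r$ requires adaptivity.
\end{remark}

\subsection{Tightness of the estimation lower bound}\label{sec:tight}

An allocation rule presumes that almost all of the support is known, whereas a procedure starts with none of it. We bridge the gap by collecting random samples of the support at increasing rates. By Lemma~\ref{lem:loo}, the rule applied to one sample predicts the rest of the support well enough to make the next sample affordable.

Let $L=\log(en)$ and $\tau^2=(s+L)L/m$. The building block is a sequential thresholding test in the spirit of \cite{HCN,MN1}. Let $J_0$ be the least integer with $2^{J_0}\ge3L$. To \emph{test entry $i$ at level $u$}, measure it with precisions $2^{j+2}/u^2$, for $j=1,\ldots,J_0$. Stop and reject as soon as an observation has absolute value below $u$, and accept if this never happens. The following facts are checked in the Appendix.

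\begin{lemma}\label{lem:test}
The test uses total precision at most $48L/u^2$. If $x_i=0$, it uses expected precision at most $9/u^2$ and accepts with probability at most $n^{-6}$. If $|x_i|\ge2u$, it rejects with probability at most $2e^{-x_i^2/u^2}\le1/2$.
\end{lemma}

Let $b$ be a rule with $|b|\le1$ and $V(b)=\Psi_p$. Put $J=\lceil\log_2s\rceil$ and $\gamma=(r-1)/(r+1)$. For $t=0,\ldots,J$ define sampling rates and budget shares
\[
\rho_t=2^{t-J},\qquad\alpha_t=\rho_t^\gamma/H ,
\]
so that $\sum_t\alpha_t=1$. The procedure is as follows.

\begin{enumerate}
\item Set $T_{-1}=\varnothing$. At stage $t=0,\ldots,J$, let
\[
v_{t,i}=\Bigl(\frac{\rho_t}{\alpha_t\,m\,b_i(T_{t-1})}\Bigr)^{1/2}\quad\text{for }i\in E(T_{t-1}),\qquad v_{t,i}=0\quad\text{for }i\in T_{t-1}.
\]
Select each entry of $T_{t-1}\cup E(T_{t-1})$ independently with probability $\rho_t$, and test it at level $u_{t,i}=\max\{\tau,v_{t,i}\}$. Let $T_t$ be the set of entries accepted at this stage.
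\item Measure each $i\in T_J$ once more with precision $\tau^{-2}$, and call the result $\tilde x_i$. Set $\tilde x_i=0$ for $i\notin T_J$. If during step 1 some $T_t$ is not in $\K$, or the tests are about to exceed total precision $402m$, abandon the tests and set $\tilde x=0$ instead.
\item Measure every entry with precision $m/n$, obtaining $\xi_i$. Let $\Delta=(10Ln/m)^{1/2}$, and output the point $\hat x_i$ of $[\xi_i-\Delta,\xi_i+\Delta]$ nearest to $\tilde x_i$.
\end{enumerate}

Step 3 serves only to limit the loss on rare events. The total precision never exceeds $404m$. Replacing $m$ by $m/404$ affects only the constant in the theorem.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix $x\in\X$ with support $S$. Consider an \emph{ideal run}, driven by the same randomness, in which the tests are never abandoned and entries outside $S$ are never placed in $T_t$. In this run $T_t\subseteq S\subseteq T_t\cup E(T_t)$ for all $t$.

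\emph{Cost of the ideal run.} Each test costs at most $B=48L/\tau^2=48m/(s+L)$. Given the earlier stages, the expected cost of stage $t$ is at most
\[
\sum_{i\in E(T_{t-1})\sm S}\frac{9\rho_t}{v_{t,i}^2}+\rho_tsB\le9\alpha_tm+48\rho_tm .
\]
These bounds add up to at most $105m$. The costs within a stage are conditionally independent, and $e^y\le1+2y$ on $[0,1]$. Hence the total cost $Q$ satisfies $\E e^{Q/B}\le e^{210m/B}$. As $4LB\le192m$, we get $\P(Q>402m)\le e^{-4L}\le n^{-4}$.

\emph{Reduction to the ideal run.} Let $\Omega$ be the event that $Q\le402m$, that no test of the ideal run accepts an entry outside $S$, and that $\|\xi-x\|_\infty\le\Delta$. There are at most $n(J+1)\le n^2$ tests, so $\P(\Omega^c)\le3n^{-4}$. On $\Omega$ the real and ideal runs coincide, and $|\hat x_i-x_i|\le|\tilde x_i-x_i|$ for all $i$. In every case $|\hat x_i-x_i|\le\Delta+|\xi_i-x_i|$, so the Cauchy--Schwarz inequality gives
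\[
\E\bigl[\1_{\Omega^c}\|\hat x-x\|_p^p\bigr]\le Cn^{-1}(Ln/m)^r\le C\Psi_p/m^r .
\]
It remains to bound $\E\|\tilde x-x\|_p^p$ in the ideal run.

\emph{Loss of the ideal run.} The entries of $T_J$ contribute at most $Cs\tau^p$. Each $i\in S\sm T_J$ contributes $|x_i|^p$. Call $i\in S$ \emph{visible at stage $t$} if $|x_i|\ge2u_{t,i}$. Let $S_t$ be the set of these entries, and put $S_{-1}=S$. Note that $S_t$ is determined before stage $t$ begins.

If $i$ first fails to be visible at stage $t$, then $i\in S_{t-1}$ and $|x_i|^p\le2^p(\tau^p+v_{t,i}^p)$. If $i$ is visible at every stage, then $i\in S_{J-1}$. Since $\rho_J=1$, its conditional expected contribution is then at most
\[
2|x_i|^p\exp(-x_i^2/u_{J,i}^2)\le C(\tau^p+v_{J,i}^p).
\]
Consequently
\begin{equation}\label{eq:loss}
\E\|\tilde x-x\|_p^p\le Cs\tau^p+C\sum_{t=0}^J\Bigl(\frac{\rho_t}{\alpha_tm}\Bigr)^r\,\E\sum_{i\in S_{t-1}\sm T_{t-1}}b_i(T_{t-1})^{-r}.
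\end{equation}

We claim that the last expectation is at most $4\Psi_p/\rho_t$. For $t=0$ this holds because $b_i(\varnothing)^{-r}\le\Psi_p$ and $s\le1/\rho_0$. For $t\ge1$, condition on the stages before $t-1$. Then $T_{t-1}$ contains the entries of $S$ independently, with probabilities $\kappa_i$. By Lemma~\ref{lem:test}, $\kappa_i\ge\rho_{t-1}/2=\rho_t/4$ for $i\in S_{t-1}$. By Lemma~\ref{lem:loo}, the conditional expectation is at most
\[
\frac4{\rho_t}\sum_{i\in S}\kappa_i\,\E\,b_i(T_{t-1}\sm i)^{-r}\le\frac{4\Psi_p}{\rho_t},
\]
as claimed. Since $r-1-\gamma r=\gamma$, the sum over $t$ in \eqref{eq:loss} is at most
\[
\frac{4\Psi_p}{m^r}\sum_t\rho_t^{r-1}\alpha_t^{-r}=\frac{4\Psi_pH^{r}}{m^r}\sum_t\rho_t^\gamma=\frac{4H^q\Psi_p}{m^r}.
\]

Finally, $m^rs\tau^p=s(s+L)^rL^r$. This is at most $Cn^r\le C\Psi_p$ if $s\le n^{1/4}$, and at most $Cs^q\log^r(2s)$ otherwise.
\end{proof}

For $p=2$ the lower bound can be the true order. For instance, take all sets of size $s\le\sqrt n$. Projecting the estimator for $p=4$ onto $\X$ in the $\ell_4$ norm, and applying H\"older's inequality to the $2s$-sparse error, gives $R_2\le Csn/m$. In general, however, some logarithm is needed in Corollary~\ref{cor:main}(i). The next result is proved in the Appendix.

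\begin{prop}\label{prop:log}
Let $\C$ be a partition of $[n]$ into blocks of size $s\le\sqrt n$. Then $\lambda^2\asymp n$, but $R_2\ge c\,n\log(2s)/m$ for a universal $c>0$.
\end{prop}

\subsection{When does structure help?}

The quantity $\Psi_p$ has a combinatorial meaning, in terms of a notion close to the pseudo-cubes of Daniely and Shalev-Shwartz \cite{DS}.

\begin{defn}[Core]
A \emph{$(d,a)$-core} is a non-empty set $F$ of edges of the graph of $\K$ with two properties. Every upper end of an edge of $F$ is the upper end of at least $d$ edges of $F$. Every lower end of an edge of $F$ is the lower end of at least $a$ edges of $F$.
\end{defn}

In a core, each support has $d$ elements that could each be in any of $a$ places. For example, if $\K$ contains all $d$-subsets of a set of size $v$, there is a $(d,v-d+1)$-core.

\begin{prop}\label{prop:eval}
\emph{(i)} Let $\Phi_p$ be the maximum of $da^r$ over all $(d,a)$-cores. Then
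\[
(s/2)^q\le\Phi_p\le\Psi_p\le2\bigl(\log_2(2s)\bigr)^q\,\Phi_p .
\]
\emph{(ii)} If $s<n$, then
\[
\Psi_p\le4^r\Bigl(s^q+n^r\,\frac{\log|\C|}{\log(n/s)}\Bigr).
\]
\emph{(iii)} The orders of $\Psi_p$ in Table~\ref{tab} hold.
\end{prop}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Class $\C$ & Range & Order of $\Psi_p$\\
\hline
All sets of size $s$ & $s\le n/2$ & $sn^r$\\
Matchings of $s$ edges in $K_v$, $n=\binom v2$ & $s\le v/4$ & $sn^r$\\
Rooted subtrees of a complete binary tree & $\log_2(n+1)\le s\le n/2$ & $sn^r/\log(n/s)$\\
$\ell$ entries in each of $k$ groups of size $g$ & $s=k\ell$, $kg\le n/2$ & $kn^r+s(kg)^r$\\
$k\times k$ submatrices of a square matrix & $s=k^2\le n/2$ & $kn^r+s^{r+1}$\\
Stars of $s$ edges in $K_v$, $n=\binom v2$ & $s<v$ & $n^r$\\
Connected subsets of a square grid & $s^2\log(2s)\le n$ & $n^r$\\
\hline
\end{tabular}
\caption{Examples. Here $r=p/2$, so $r=1$ gives the order of $\lambda^2$. In the fourth row the groups belong to a fixed partition of $[n]$.}\label{tab}
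\end{table}

The proof is in the Appendix. Up to logarithms, structure fails to help exactly when there is a core with $d$ close to $s$ and $a$ close to $n$. Matchings and stars show the two extremes. Both classes are symmetric, so they obey the same detection bounds in \cite{Castro} and the same non-adaptive bound in Remark~\ref{rmk:nonadaptive}. Yet for $p>2$ a matching is as hard to estimate as an unstructured signal, while a whole star is no harder than a single non-zero entry.

\section{Support recovery}

We now turn to the criterion of \cite{Castro}. The signal is $x=\mu\1_S$, with $\mu>0$ known and $S\in\K$ unknown. Given $0<\eps<1$, we ask for an estimator $\hat S$ such that
\begin{equation}\label{eq:goal}
\max_{S\in\K}\E_S|\hat S\Delta S|\le\eps .
\end{equation}
Every subset of a member of $\C$ is a possible support. This differs from \cite{CT1,CT2,SH}, where essentially the whole pattern is known to be active and smaller magnitudes can suffice.

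The relevant leave-one-out problem is now the convex program
\[
\Lambda(\eps)=\min\Bigl\{|b|:\ \sum_{i\in S}e^{-b_i(S\sm i)}\le\eps\ \text{ for all }S\in\K\Bigr\}.
\]
Considering singletons and constant rules shows that $n\log(1/\eps)\le\Lambda(\eps)\le n\log(s/\eps)$.

\subsection{Main results -- Support recovery}

\begin{theorem}\label{thm:support}
Let $\C$ be any class. If a procedure in model \eqref{eq:cs} satisfies \eqref{eq:goal}, then
\[
\frac{\mu^2m}{2}\ge\Lambda(\eps)-2n .
\]
Conversely, there is a procedure in model \eqref{eq:entry} satisfying \eqref{eq:goal} whenever
\begin{equation}\label{eq:suff}
\frac{\mu^2m}{2}\ge\Lambda(\eps)+4n+(2s+15\sqrt n)\log\frac{8n^2}{\eps}.
\end{equation}
\end{theorem}

If $s=O(n/\log n)$, the two conditions differ by $O(n)+o(n\log(1/\eps))$. This yields a sharp threshold.

\begin{coro}\label{cor:support}
Consider any sequence of classes with $n\to\infty$ and $s=O(n/\log n)$. Assume that $\Lambda(\eps)/n\to\infty$, which always holds if $\eps\to0$. In both sensing models, the infimum of the magnitudes $\mu$ for which \eqref{eq:goal} can be achieved is
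\[
(1+o(1))\sqrt{\frac{2\Lambda(\eps)}{m}} .
\]
\end{coro}

The program is often easy to evaluate. We show in the Appendix that, for every $(d,a)$-core and every $p\ge2$,
\begin{equation}\label{eq:Lbounds}
a\log\frac d\eps\le\Lambda(\eps)\le n\log\frac{2^r\Psi_p}{n^r\eps}.
\end{equation}
Suppose that $\eps\to0$ and $s\le n^{1-\eta}$ for a fixed $\eta>0$, and take $p$ large but fixed. Then Table~\ref{tab} gives the threshold $\sqrt{2(n/m)\log(d/\eps)}$, with $d=s$ for unstructured sets, $d=\sqrt s$ for submatrices and $d=1$ for stars. The first of these is the threshold of \cite{Castro}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:support}]
For $T\in\K$ and $i\in E(T)$ let
\[
\alpha_i(T)=\P_T(i\in\hat S),\qquad\beta_i(T)=\P_{T\cup i}(i\notin\hat S),
\]
and define the rule
\[
b_i(T)=\log2+\min\Bigl\{\log\frac1{\beta_i(T)},\ \log\frac s\eps\Bigr\}.
\]
It is feasible, because \eqref{eq:goal} gives
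\[
\sum_{i\in S}e^{-b_i(S\sm i)}\le\frac12\sum_{i\in S}\Bigl(\P_S(i\notin\hat S)+\frac\eps s\Bigr)\le\eps .
\]
Data processing applied to the event $\{i\notin\hat S\}$ yields
\[
\KL(\P_T\|\P_{T\cup i})\ge(1-\alpha_i(T))\log\frac1{\beta_i(T)}-\log2 ,
\]
and therefore
\[
b_i(T)\le\KL(\P_T\|\P_{T\cup i})+2\log2+\alpha_i(T)\log(s/\eps).
\]
Sum over $i\in E(T)$. By \eqref{eq:kl} the divergences add up to at most $\mu^2m/2$, and by \eqref{eq:goal} the $\alpha_i(T)$ add up to at most $\eps$. Since $\eps\log(s/\eps)\le s/e$ and $2\log2+1/e<2$, we obtain $\Lambda(\eps)\le|b|\le\mu^2m/2+2n$.
\end{proof}

\subsection{Tightness of the support recovery lower bound}

The procedure uses sequential likelihood ratio tests (Wald \cite{Wald}), as do \cite{Castro,CT1,MN1}. Two passes suffice. A cheap first pass finds a random part of the support, and the second pass follows the optimal rule.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:support}]
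Let $b$ attain $\Lambda=\Lambda(\eps)$. Put $B=\mu^2m/2$ and $h=\log(8n^2/\eps)$. Let $N$ be a large integer and $\delta=2B/N$. Every measurement has precision $m/N$. Its log-likelihood ratio for $x_i=\mu$ against $x_i=0$ is normal with variance $\delta$. The mean is $\delta/2$ if $i\in S$, and $-\delta/2$ otherwise.

To test an entry \emph{at depth $\ell$}, add up these log-likelihood ratios until the sum is at least $h$ (accept) or at most $-\ell$ (reject). By the maximal inequality for likelihood ratio martingales, a zero entry is accepted with probability at most $e^{-h}$. A non-zero entry is rejected with probability at most $e^{-\ell}$.

First test every entry at depth $\log2$, and let $T$ be the accepted set. Then test every $i\in E(T)$ afresh at depth $b_i(T)+\log2$. Output all accepted entries. If $T\notin\K$, or if more than $N$ measurements are called for, stop and output $\varnothing$.

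As before, consider an ideal run that never stops early and discards accepted entries outside $S$. Its first pass finds the entries of $S$ independently, with probabilities $\kappa_i\ge1/2$. By Lemma~\ref{lem:loo}, its expected number of errors is at most
\[
\sum_{i\in S}(1-\kappa_i)\,\tfrac12\,\E e^{-b_i(T\sm i)}\le\tfrac12\sum_{i\in S}\kappa_i\,\E e^{-b_i(T\sm i)}\le\frac\eps2 .
\]
Some zero entry is accepted with probability at most $2ne^{-h}$.

To bound the length of the ideal run, change the sign of each log-likelihood ratio that comes from a zero entry. The resulting variables $\zeta_1,\zeta_2,\ldots$ are independent $\mathcal N(\delta/2,\delta)$; extend the sequence if the run ends early. For $N$ large enough, $\max_{k\le N}|\zeta_k|\le1$ with probability at least $1-e^{-h}$.

Suppose this event holds and the run needs more than $N$ measurements. Each test of a non-zero entry contributes at most $h+1$ to $\sum_{k\le N}\zeta_k$. Each test of a zero entry contributes at most its depth plus $1$. Hence
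\[
\sum_{k\le N}\zeta_k\le G:=\Lambda+4n+2sh .
\]
Since $G\le7nh$, condition \eqref{eq:suff} implies $\sqrt B\ge\sqrt G+2\sqrt h$. The sum is $\mathcal N(B,2B)$, so it is at most $G$ with probability at most $\exp(-(B-G)^2/(4B))\le e^{-h}$.

Altogether, the real and ideal runs differ with probability at most $4ne^{-h}$. There are never more than $n$ errors, so this adds at most $4n^2e^{-h}=\eps/2$ to the risk.
\end{proof}

\subsection{Relation to compressed sensing}

For unstructured signals, general linear measurements can reduce the number of observations but not the order of the required magnitude (Castro \cite{Castro}, Malloy and Nowak \cite{MN2}). When a pattern is known to be fully active with a common sign, they can reduce the magnitude considerably, by adding up its entries \cite{CT2}.

Our results show that this second gain disappears in every model of the form $\X$. Single-entry measurements with a strict budget match arbitrary linear measurements with an expected budget. They do so to first order in Corollary~\ref{cor:support}, up to constants in Corollary~\ref{cor:main}(ii), and up to $\log^2(2s)$ for the mean squared error.

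\section{Conclusion}

For every structured sparsity model, the limits of adaptive estimation are governed by the one-inclusion graph of its supports. What matters is how well one element of the support can be located from the others. An operator norm measures this for $\ell_p$ losses, and a convex program measures it for support recovery.

Two logarithmic gaps remain. For $p=2$, the largest possible value of $mR_2/\lambda^2$ lies between the orders $\log s$ and $\log^2s$. For $p>2$, we do not know whether the term $s^q\log^r(2s)$ in Theorem~\ref{thm:main} can always be dropped. In addition, computing an optimal rule is a convex problem whose size grows with $|\K|$. For most of the examples above there is a simple explicit rule, and it would be useful to know which other classes admit one.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}

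\begin{proof}[Proof of Lemma~\ref{lem:dual}]
By H\"older's inequality, the infimum of $\sum_iw_ib_i^{-r}$ over positive $b_i$ with $\sum_ib_i\le1$ is $(\sum_iw_i^{1/q})^q$. So, for a probability distribution $\pi$ on $\K$,
\[
\inf_{|b|\le1}\sum_{S\in\K}\pi(S)\sum_{i\in S}b_i(S\sm i)^{-r}
=\sum_{T\in\K}\Bigl(\sum_{i\in E(T)}\pi(T\cup i)^{1/q}\Bigr)^q=\|D\pi^{1/q}\|_q^q .
\]
The maximum over $\pi$ is $\Psi_p$, because $D$ has non-negative entries.

The expression being minimized is linear in $\pi$ and convex in $b$. It is continuous on the compact convex set of rules with $|b|\le1$ and all values at least $\eta/n$, so the minimax theorem applies on that set. Replacing $b$ by $(1-\eta)b+\eta/n$ shows that the restriction costs at most a factor $(1-\eta)^{-r}$. Letting $\eta\to0$ gives $\inf_{|b|\le1}V(b)=\Psi_p$. The infimum is attained by lower semicontinuity.

Finally, some $b_i(\varnothing)$ is at most $1/n$, and the constant rule $1/n$ has $V=sn^r$.
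\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
The total precision is at most $2^{J_0+3}/u^2$, and $2^{J_0}<6L$. We use the bound $\P(|W|\ge z)\le e^{-z^2/2}$ for a standard normal $W$.

A zero entry passes round $j$ with probability at most $\exp(-2^{j+1})$. Its expected cost is thus at most $(8+\sum_{j\ge2}2^{j+2}e^{-2^j})/u^2\le9/u^2$. It passes the last round with probability at most $e^{-6L}$.

If $|x_i|\ge2u$, rejection in round $j$ requires noise of size at least $|x_i|/2$. This has probability at most $\exp(-2^{j-1}x_i^2/u^2)$. Summing over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
The rule that is uniform on $E(T)$ gives $\Psi_2\le\max\{n,s^2\}=n$. Hence $\Psi_2=n$.

Take a procedure in model \eqref{eq:entry} with maximal risk $R$, and put $a=128R$. For a block $I$ and an integer $k$ with $64\le2^k\le s/2$, consider the following random signal. The entries in $I$ are independently non-zero with probability $\pi_k=2^k/s$. Non-zero entries have uniform signs and magnitude $\theta_k=(a2^{-k})^{1/2}$. Let $\P_{I,k}$ be the resulting law of the data.

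By Chebyshev's inequality, $\|x\|_2^2\ge a/2$ with probability at least $15/16$. By Markov's inequality, the test $\|\hat x\|_2^2\ge a/8$ distinguishes $\P_0$ from $\P_{I,k}$ with total error at most $3/16$. Pinsker's inequality then gives $\KL(\P_0\|\P_{I,k})\ge1$.

Under $\P_0$ we may generate the observations of entry $i$ from the increments of a Brownian motion $B_i$. The total precision $t_i\le m$ spent on $i$ is a stopping time of $B_i$, once the other Brownian motions and the extraneous randomness are given. Write
\[
Z_{i,k}=\cosh(\theta_kB_i(t_i))\,e^{-\theta_k^2t_i/2}.
\]
The likelihood ratio of $\P_{I,k}$ to $\P_0$ is $\prod_{i\in I}(1-\pi_k+\pi_kZ_{i,k})$. Since $\pi_k\le1/2$, concavity of the logarithm gives
\begin{equation}\label{eq:blocks}
1\le2\pi_k\sum_{i\in I}\E_0\Bigl[-\log\frac{1+Z_{i,k}}2\Bigr].
\end{equation}

Fix $i$ and $k$, and put $\theta=\theta_k$, $t=\min\{t_i,\theta^{-2}\}$ and $w=B_i(t)$. We have
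\[
-\log\frac{1+Z_{i,k}}2\le\frac{\theta^2(t-w^2)}4+\frac{\theta^4w^4}{24}+\1\{t_i>\theta^{-2}\}.
\]
If $t_i\le\theta^{-2}$, this follows from $(1+Z)/2\ge\sqrt Z$ and $\log\cosh z\ge z^2/2-z^4/12$. Otherwise the left side is at most $\log2$ and the right side is at least $7/8$.

Optional stopping gives $\E_0w^2=\E_0t$ and $\E_0w^4\le6\,\E_0[tw^2]$. By the Cauchy--Schwarz inequality, $\E_0w^4\le36\,\E_0t^2$. So each expectation in \eqref{eq:blocks} is at most $3\,\E_0\min\{\theta_k^4t_i^2,1\}$.

Now sum \eqref{eq:blocks} over the $n/s$ blocks and over $k$, using $\sum_k\min\{y^22^{-k},2^k\}\le4y$ with $y=at_i$. This gives
\[
\frac ns(\log_2s-7)\le\frac6s\sum_{i=1}^n4a\,\E_0t_i\le\frac{24am}s .
\]
The claim follows for large $s$. For bounded $s$ it follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eval} and of \eqref{eq:Lbounds}]
(i) The subsets of size $\lceil s/2\rceil$ of a largest member of $\C$ give a core with $d,a\ge s/2$.

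Let $F$ be any $(d,a)$-core, $b$ a rule, and $\varphi$ a non-negative, convex, decreasing function. Jensen's inequality at each lower end shows that the sum of $\varphi(b_i(T))$ over $F$ is at least $|F|\varphi(|b|/a)$. There are at most $|F|/d$ upper ends, so one of them, $S$, satisfies
\[
\sum_{i\in S}\varphi(b_i(S\sm i))\ge d\,\varphi(|b|/a).
\]
The choice $\varphi(y)=y^{-r}$ gives $\Psi_p\ge\Phi_p$. The choice $\varphi(y)=e^{-y}$ gives the lower bound in \eqref{eq:Lbounds}.

For the upper bound in \eqref{eq:Lbounds}, take $b$ attaining $\Psi_p$ and use the rule
\[
\log\frac{\Psi_p}{n^r\eps}+r\log\bigl(1+nb_i(T)\bigr).
\]
It is feasible, and concavity bounds its size as required.

For the upper bound in (i), let $J=\lfloor\log_2s\rfloor$ and $a_j=(2^{-j}\Phi_p)^{1/r}$ for $0\le j\le J$. Fix $j$, start with the whole graph, and repeat the following operations for as long as they remove edges. If a set is the upper end of fewer than $2^j$ remaining edges, delete those edges. If a set is the lower end of at most $a_j$ remaining edges, delete those edges. No edge survives, since the survivors would form a core with $da^r>\Phi_p$.

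Let $N_j(T)$ be the set of $i$ for which the edge from $T$ to $T\cup i$ was deleted by the second operation. Then $|N_j(T)|\le a_j$, and each $S\in\K$ has fewer than $2^j$ elements $i$ with $i\notin N_j(S\sm i)$. Define
\[
b_i(T)=\frac1{J+1}\sum_{j=0}^J\frac{\1\{i\in N_j(T)\}}{a_j},
\]
so that $|b|\le1$. Classify the elements $i\in S$ by the largest $j$ with $i\in N_j(S\sm i)$; the index $j=0$ always qualifies. Class $j$ has fewer than $2^{j+1}$ elements. Hence
\[
V(b)\le(J+1)^r\sum_{j=0}^J2^{j+1}a_j^r=2(J+1)^q\Phi_p .
\]

(ii) Let $\eta=s/n$, and define
\[
\psi(T)=\sum_{U\in\C}\eta^{|T\sm U|},\qquad b_i(T)=\frac{\psi(T\cup i)}{2s\,\psi(T)}.
\]
Since $\sum_{i\notin T}\psi(T\cup i)\le(s+\eta n)\psi(T)$, we have $|b|\le1$. Fix $S\in\K$, draw $U\in\C$ with probability $\eta^{|S\sm U|}/\psi(S)$, and let $w_i=\P(i\notin U)$. For $i\in S$,
\[
b_i(S\sm i)^{-r}\le(2s)^r(1+w_i/\eta)^r\le4^r(s^r+n^rw_i).
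\]
The entropy of $U$ equals $\log\psi(S)+\log(1/\eta)\sum_{i\in S}w_i$. It is at most $\log|\C|$, and $\psi(S)\ge1$. So $\sum_{i\in S}w_i\le\log|\C|/\log(n/s)$, which proves (ii).

(iii) We take the rows of Table~\ref{tab} in turn, using the bounds $\max\{n^r,(s/2)^q\}\le\Psi_p\le sn^r$.

\emph{All sets and matchings.} The edges whose upper end has size $s$ form a core with $d=s$ and $a\ge n/4$.

\emph{Trees.} There are at most $4^s$ rooted subtrees of size $s$, so (ii) gives the upper bound. The paths from any $d$ nodes to the root contain at most $d(3+\log_2(n/d))$ nodes. Hence $\K$ contains all sets of size $d=\max\{1,\lfloor cs/\log(n/s)\rfloor\}$, for a small universal $c$. This gives the lower bound.

\emph{Groups.} Spread half of the allocation uniformly over $[n]$, and half over the groups that meet $T$. At most $k$ elements of a support are alone in their group, which gives the upper bound. All sets of size $k$ are in $\K$, so $\Psi_p\ge k(n/2)^r$. Next fix $k$ groups, and take the edges whose upper end has size $\lceil s/4\rceil$ and lies in these groups. A lower end has $\ell$ elements in fewer than $k/4$ groups, so it has at least $3kg/4-s/4\ge kg/2$ extensions. This is a core with $d\ge s/4$ and $a\ge kg/2$.

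\emph{Submatrices.} Spread half of the allocation over $[n]$, and half over the submatrix spanned by the rows and columns of $T$. At most $2k$ elements of a support are alone in their row or in their column, which gives the upper bound. For the lower bound, all sets of size $k$ are in $\K$.

\emph{Stars.} If $T\ne\varnothing$ then $|E(T)|\le2v$. The uniform rule on $E(T)$ gives $\Psi_p\le\max\{n^r,s(2v)^r\}\le Cn^r$.

\emph{Connected sets.} A connected set of size $s$ is covered by a closed walk of length less than $2s$. This has two consequences. First, for $\varnothing\ne T\in\K$ and $1\le j\le s$, at most $Csj$ sites are within distance $j$ of $T$. Thus
\[
\sum_{i\in E(T)}\frac1{\operatorname{dist}(i,T)}\le Cs\log(2s).
\]
Second, $\sum_{i\in S}\operatorname{dist}(i,S\sm i)\le2s$ whenever $S\in\K$ and $|S|\ge2$. Take $b_i(\varnothing)=1/n$, and otherwise take $b_i(T)$ proportional to $1/\operatorname{dist}(i,T)$. Then $V(b)\le\max\{n^r,C(s^2\log(2s))^r\}\le Cn^r$.
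\end{proof}

\end{document}
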